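# Collective Lyapunov modes beyond the Perron-Frobenius equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, for a class of globally-coupled noisy maps, that the gaps between the Lyapunov bands of a single unit contain a computable, size-independent number of collective Lyapunov modes. The infinite-time limit is taken before the infinite-size limit, the units may have any dimension, and the collective dynamics may be chaotic. The number, exponents and delocalization of these modes follow from a response kernel that involves both the past and the future of a unit. Above the highest band this kernel is the Perron-Frobenius response, but elsewhere it need not be. We thereby disprove the conjecture of Takeuchi and Chaté that every collective mode is a Perron-Frobenius mode, for exponents of any sign and in the presence of collective chaos.

## 1. Introduction

A large population of chaotic units can be stationary, quasi-periodic or chaotic as a whole [1, 2]. When the coupling is global, its stability can be probed in two ways. One may compute the Lyapunov exponents (LEs) of $N$ units, which are infinite-time averages, and then let $N$ grow. One may also take $N\to\infty$ first and linearize the nonlinear Perron-Frobenius (PF) equation obeyed by the distribution of the units [2, 3]. Which part of the ordinary spectrum belongs to the population as a whole, and does the PF equation describe that part?

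Shibata and Kaneko [4] and Cencini *et al.* [5] argued that macroscopic instability is revealed only by perturbations of finite amplitude. Nakagawa and Kuramoto [6], in contrast, attributed a few LEs at the ends of the spectrum to the collective motion. A criterion came with the work of Takeuchi, Ginelli and Chaté [7]. For a normalized covariant Lyapunov vector (CLV) with component $v_i$ on unit $i$, they measured the time-averaged inverse participation ratio

$$Y_2=\overline{\textstyle\sum_i|v_i|^4}, \tag{1}$$

and called the mode *collective* if $Y_2\sim1/N$. Takeuchi and Chaté [8] found five such modes numerically in limit-cycle oscillators, two of them at the negative end of the spectrum. In noisy logistic maps they matched the first mode with the first PF mode. They conjectured that every collective mode, whatever the sign of its LE, is also a mode of the PF equation.

Other studies have examined the size dependence of the extreme LEs [9, 10] and compared microscopic and macroscopic spectra numerically [11]. The closest rigorous result is due to Ahmad and Tanzi [12]. They express the growth rate of perturbations of macroscopic observables through the linearized PF equation, but they take $N\to\infty$ first, so their result does not concern the ordinary spectrum or its CLVs. To our knowledge, the modes lying below or between the microscopic bands have received no general theory.

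The present article provides one. Section 2 states a theorem that counts the LEs in the gaps, identifies their limits, and shows that their CLVs are collective. We prove it first for trajectories that always remain close to the mean-field limit (Section 3), and then show that the rare excursions of a finite system do not alter the conclusion (Section 4). Section 5 solves two models whose collective modes have no PF counterpart. Section 6 discusses the consequences and the limits of these results.

## 2. Collective modes in the spectral gaps

We consider the system

$$x_i^{t+1}=F(x_i^t,h^t)+\xi_i^t,\qquad h^t=\frac1N\sum_{i=1}^N\phi(x_i^t)\in\mathbb R^m, \tag{2}$$

with iid noise of density $p$. The state space $X$ of a unit is the torus $(\mathbb R/\mathbb Z)^d$ or the cube $[-1,1]^d$. In the latter case we assume $F(x,h)+\xi\in X$ for all $x\in X$, all $h$ in the convex hull of $\phi(X)$ and all $\xi$ in the support of $p$.

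For each $N$ we fix a stationary ergodic solution of (2), with LEs $\lambda^{(1)}\ge\dots\ge\lambda^{(Nd)}$ and empirical distribution $\mu^t$. Its Oseledets splitting exists even if the Jacobians are singular [13]. The PF map $\mathcal F$ sends $\rho$ to the law of $F(x,\int\phi\,d\rho)+\xi$, where $x$ has law $\rho$.

Finite and infinite populations can be treated together. Let $P$ be a probability law on paths $x\in X^{\mathbb Z}$, with average $\langle\cdot\rangle$ and mean field $h^t=\langle\phi(x^t)\rangle$. Let $A^t$, $B^t$ and $C^t$ denote $\partial_xF$, $\partial_hF$ and $D\phi$ at $(x^t,h^t)$. Consider, for square-integrable functions $v^t$ of the path,

$$v^{t+1}=J^tv^t\equiv A^tv^t+B^t\langle C^tv^t\rangle. \tag{3}$$

If $P$ is the empirical law $P_x$ of $N$ labelled paths, this is the tangent dynamics of (2). For a two-sided orbit $\omega=(\rho^t)$ of $\mathcal F$, let $P_\omega$ be the law of the Markov chain with marginals $\rho^t$ that describes one unit driven by the corresponding mean field. Equation (3) with $P=P_\omega$ is then the infinite-size tangent dynamics. Note that $v^t$ may depend on the future of the path.

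We call a doubly infinite matrix $T$, with matrix or operator entries, *$s$-local* if

$$\|T(t,u)\|\le Me^{s(t-u)-\gamma|t-u|}$$

for some $M,\gamma>0$. Products of $s$-local matrices are $s$-local. For a bounded sequence of operators $J^t$, put $(\mathcal L_Jv)^t=v^t-J^{t-1}v^{t-1}$. By [14, Theorem 7.6.5], $\mathcal L_J$ has an $s$-local inverse exactly when the sequence has an exponential dichotomy at rate $s$. There is then an invariant splitting $U^t\oplus S^t$ into directions growing faster and slower than $e^{st}$. With $\Pi^t$ the projector onto $U^t$ along $S^t$,

$$\mathcal L_J^{-1}(t,u)=\begin{cases}J^{t-1}\cdots J^u(1-\Pi^u),&t\ge u,\\ -\big(J^{u-1}\cdots J^t|_{U^t}\big)^{-1}\Pi^u,&t<u.\end{cases} \tag{4}$$

A quantity is *negligible* if it is $O(N^{-a})$ for every $a$. We make three assumptions.

**(A1)** The density $p$ is bounded. The functions $\partial_xF$, $\partial_hF$ and $\phi$ are polynomials in $h$ and in $x$ (trigonometric polynomials in $x$ on the torus).

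**(A2)** There is a compact set $\mathcal A=\mathcal F(\mathcal A)$ such that $\mu^t$ lies outside any given neighbourhood of $\mathcal A$ with negligible probability. The shift $\theta$ on the set $\Omega$ of two-sided orbits in $\mathcal A$ is chain mixing: for each $\epsilon>0$ and all sufficiently large lengths, any two points are joined by an $\epsilon$-pseudo-orbit of that length.

**(A3)** There are an open interval $I$, called a *gap*, and an integer $d_+$ with the following property. For each $s\in I$, the sequence $A^t$ has a dichotomy at rate $s$ with $\dim U^t=d_+$, uniformly over all paths in $X^{\mathbb Z}$ and all mean fields arising from $\Omega$.

The first part of (A2) is automatic when $\mathcal A$ is the global attractor of $\mathcal F$ (Section 4). The second holds for a fixed point, a quasi-periodic torus or a topologically mixing attractor. As for (A3), scalar units with $a\le|A^t|\le b$ have the gap $(\log b,\infty)$ with $d_+=0$ and, if $a>0$, the gap $(-\infty,\log a)$ with $d_+=1$.

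Let $G=\mathcal L_A^{-1}$ be the Green function of a single unit. It is the same for all $s\in I$, since dichotomies of equal dimension have the same splitting. Our central object is the $m\times m$ kernel

$$K(t,u)=\big\langle C^tG(t,u+1)B^u\big\rangle. \tag{5}$$

We say that $s\in I$ is *regular* if $1-K$ has an $s$-local inverse $R_s$ for $P=P_\omega$, uniformly in $\omega\in\Omega$. With $\chi^t=1$ for $t\ge0$ and $\chi^t=0$ otherwise, we then set

$$\nu_s=\sum_{t,u}(\chi^u-\chi^t)\operatorname{tr}\big[R_s(u,t)K(t,u)\big]. \tag{6}$$

The sum converges absolutely.

**Theorem.** *Assume (A1)–(A3).*

*(i) If $s$ is regular, $\nu_s$ is an integer independent of $\omega$. For all large $N$, exactly $Nd_++\nu_s$ LEs exceed $s$, and the distance from $s$ to the spectrum stays bounded away from zero.*

*(ii) Let $s_1<s_2$ be regular rates in $I$. For all large $N$, exactly $r=\nu_{s_1}-\nu_{s_2}$ LEs lie between them. All their CLVs satisfy $1/N\le Y_2\le c/N$, with $c$ independent of $N$.*

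*(iii) For $P=P_\omega$, Equation (3) has dichotomies at both rates, and $E_\omega=U^0_{s_1}\cap S^0_{s_2}$ has dimension $r$. Let $e^{\psi(\omega)}$ be the factor by which $J^0$ multiplies volumes in $E_\omega$. Along any sequence of sizes for which the law of $(\mu^t)_{t\in\mathbb Z}$ converges to a measure $\mathfrak m$, the sum of these $r$ LEs converges to $\int\psi\,d\mathfrak m$. If $r=1$ and $v_\omega$ spans $E_\omega$, then*

$$NY_2\to\int\frac{\langle|v_\omega|^4\rangle}{\langle|v_\omega|^2\rangle^2}\,d\mathfrak m.$$

The result is explicit when $\mathcal A$ is a fixed point. Then $K(t,u)=\kappa(t-u)$, and

$$\Delta(z)=\det\Big(1-\sum_{\tau\in\mathbb Z}\kappa(\tau)z^{-\tau}\Big) \tag{7}$$

is analytic for $\log|z|\in I$. If $\Delta$ has no zero on $|z|=e^s$, the Laurent coefficients of the inverse matrix give $R_s$, so $s$ is regular. Equation (6) becomes

$$\nu_s=-\sum_\tau\tau\operatorname{tr}[R_s(0,\tau)\kappa(\tau)]=-\frac1{2\pi i}\oint_{|z|=e^s}\frac{\Delta'(z)}{\Delta(z)}\,dz.$$

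Applying (ii) to small intervals, we obtain the following.

**Corollary.** *If $\mathcal A$ is a fixed point and $\Delta\not\equiv0$, the LEs inside the gap converge, locally and with multiplicity, to the values $\log|z|$ at the zeros of $\Delta$. The corresponding modes are all collective.*

When $d_+=0$, the kernel vanishes for $t\le u$ and equals $\langle C^tA^{t-1}\cdots A^{u+1}B^u\rangle$ for $t>u$. This is the derivative of $\langle\phi(x^t)\rangle$ with respect to $h^u$, that is, the causal response used in the linear analysis of the PF equation [15]. When $d_+>0$, however, the second line of (4) contributes terms with $t\le u$, which are absent from that analysis.

## 3. Tangent dynamics near the mean-field limit

We first study trajectories whose statistics never stray from the compact set $\mathcal M=\{P_\omega:\omega\in\Omega\}$. Give $X$ a metric of diameter at most one. Let $W_\ell$ be the Kantorovich distance between the laws of $(x^{-\ell},\dots,x^\ell)$, taken for the maximum metric. The compact invariant sets

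$$\mathcal Z(\ell,\delta)=\{P:\ W_\ell(\theta^tP,\mathcal M)\le\delta\text{ for all }t\}$$

decrease to $\mathcal M$ as $\ell\to\infty$ and $\delta\to0$. We write $\mathcal Z$ for one of them, with $\ell$ large and $\delta$ small but independent of $N$. The next lemma is a form of the classical robustness of dichotomies [14, 16].

**Lemma 1.** *Let $\theta$ be a homeomorphism of a compact metric space, with a compact invariant subset $Z_0$. Let $T_\zeta$ be uniformly $s$-local, with finite-dimensional entries continuous in $\zeta$, and let $T_{\theta\zeta}(t,u)=T_\zeta(t+1,u+1)$. If $T_\zeta$ has a uniformly $s$-local inverse on $Z_0$, the same holds for all $\zeta$ whose orbit stays close enough to $Z_0$. The entries of the inverse are continuous in $\zeta$.*

*Proof.* Multiplying the entries by $e^{-s(t-u)}$, we may take $s=0$. For each $t$ choose $\zeta_t\in Z_0$ with $\theta^t\zeta_t$ close to $\theta^t\zeta$, and put $T'(t,u)=T_{\zeta_t}^{-1}(t,u)$. Then

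$$(T'T_\zeta-1)(t,u)=\sum_{t'}T_{\zeta_t}^{-1}(t,t')\,(T_\zeta-T_{\zeta_t})(t',u).$$

This is $O(e^{-\gamma|t-u|/2})$. For fixed $t-u$ it tends to zero, uniformly in $t$, as the neighbourhood of $Z_0$ shrinks. Hence $T'T_\zeta-1$ becomes small in the algebra norm $\sum_\tau e^{\gamma|\tau|/4}\sup_t\|T(t,t-\tau)\|$, and a Neumann series gives a local left inverse. Using columns instead of rows gives a right inverse. Continuity follows from the resolvent identity and dominated convergence. ∎

Fix a regular rate $s$, and apply Lemma 1 to $\mathcal L_A$ with $Z_0=X^{\mathbb Z}\times\mathcal M$. For $P\in\mathcal Z$, every path then has an $s$-local Green function $G$, jointly continuous in the path and in $P$. The integer $d-\operatorname{tr}G(0,0)$ is continuous, so it equals $d_+$ once $\mathcal Z$ is small enough. Thus $K$ is continuous on $\mathcal Z$. A second application of the lemma, after shrinking $\mathcal Z$, provides $R_s$ there and makes $\nu_s(P)$ continuous.

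Define $(\mathsf B\eta)^t=B^{t-1}\eta^{t-1}$ and $(\mathsf Cv)^t=\langle C^tv^t\rangle$. Then $\mathcal L_J=\mathcal L_A-\mathsf{BC}$ and $K=\mathsf CG\mathsf B$, and direct multiplication gives

$$\mathcal L_J^{-1}=G+G\mathsf BR_s\mathsf CG. \tag{8}$$

This inverse is $s$-local. Equation (3) therefore has a dichotomy at rate $s$, with constants uniform over $P\in\mathcal Z$ and in particular independent of $N$.

Its dimension can be read from the trace of (8), a device also used by Clark [17] for the bulk spectrum of neural networks. Equation (4) implies

$$G(t,0)G(0,u+1)=(\chi^t-\chi^u)\,G(t,u+1).$$

By cyclicity of the trace, the $(0,0)$ entry of the second term of (8) has trace $-\nu_s(P)$. Thus (6) is the index of a pair of projections, as in [18]. For an empirical law $P\in\mathcal Z$ we obtain

$$\dim U^0=Nd-\operatorname{tr}\mathcal L_J^{-1}(0,0)=Nd_++\nu_s(P). \tag{9}$$

To show that $\nu_s$ is constant, and for later use, we need to join pieces of trajectories. The paths we construct need not obey (2).

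**Lemma 2.** *Given $\ell$ and $\delta$, there are integers $w\ge\ell$ and $L>2\ell$ with the following property for large $N$. Call a family $y$ of $N$ paths good at time $t$ if $W_w(\theta^tP_y,\mathcal M)<\delta/4$. If $y$ is good at time $0$ and $y'$ is good at time $L$, there is a family $z$ that equals $y$ at times $t\le\ell$, equals $y'$ at times $t\ge L-\ell$, and satisfies $W_\ell(\theta^tP_z,\mathcal M)<\delta$ for $0\le t\le L$.*

*Proof.* Choose $n>2\ell$ with $2\ell/(n-2\ell)<\delta/4$, and set $w=n+\ell$. Chain mixing gives $q\ge2$, independent of $y$ and $y'$, such that with $L=qn$ there are laws $P_0,\dots,P_q\in\mathcal M$ satisfying:

- $P_y$ is within $\delta/4$ of $P_0$ on the window $[-w,w]$;
- $P_{j-1}$ is within $\delta/4$ of $P_j$ on $[jn-w,jn+w]$, for $1\le j\le q$;
- $P_{y'}$ is within $\delta/4$ of $P_q$ on $[L-w,L+w]$.

Independently for each unit, draw paths with laws $P_1,\dots,P_{q-1}$ and switching times $\tau_j$ uniform in $((j-1)n+\ell,\,jn-\ell]$, $1\le j\le q$. Unit $i$ follows $y_i$ before $\tau_1$, its $j$th random path during $[\tau_j,\tau_{j+1})$, and $y_i'$ from $\tau_q$ on.

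Let $(j-1)n\le t\le jn$. The window $[t-\ell,t+\ell]$ is cut by a switch with probability less than $\delta/4$. Otherwise it comes from one of two sources, both within $\delta/4$ of the same element of $\mathcal M$, namely $P_0$ if $j=1$ and $P_j$ if $j>1$. By convexity of $W_\ell$, the expected empirical law of the window is within $\delta/2$ of that element.

The Lipschitz test functions defining $W_\ell$ form a totally bounded set, modulo constants. The law of large numbers therefore applies uniformly. For large $N$, with positive probability, the empirical law is within $\delta/2$ of its expectation on all $L+1$ windows. ∎

Take any $P,P'\in\mathcal M$. Place large iid samples of them, suitably shifted, alternately at the times $jL$, and join them by Lemma 2. The result is an empirical law in $\mathcal Z(\ell,\delta)$ that is close to $P$ at time $0$ and to $P'$ at time $L$. By (9), its index is the same integer at both times. Letting $\ell\to\infty$ and $\delta\to0$ shows that $\nu_s(P)=\nu_s(P')\in\mathbb Z$. After shrinking $\mathcal Z$, continuity gives $|\nu_s(P)-\nu_s|<1/2$ on $\mathcal Z$, so we may replace $\nu_s(P)$ by this constant in (9).

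Now take two regular rates $s_1<s_2$. The projector onto $U^0_{s_1}\cap S^0_{s_2}$ is $Q=\Pi^0_{s_1}-\Pi^0_{s_2}$. The first term of (8) cancels in this difference, leaving

$$Q=\big[G\mathsf B(R_{s_2}-R_{s_1})\mathsf CG\big](0,0). \tag{10}$$

This is an absolutely convergent sum of operators of rank at most $m$. Its rank equals its trace, $\nu_{s_1}(P)-\nu_{s_2}(P)$, and hence equals $r$. Moreover, $Q$ is an integral operator whose kernel $Q(x,y)$ is bounded and jointly continuous in the two paths and in $P\in\mathcal Z$. In particular, for $N$ units,

$$\max_i|(Qv)_i|\le cN^{-1/2}|v|, \tag{11}$$

where $|v|$ is the Euclidean norm. Using the $(t,0)$ entries in (10) also shows that solutions starting in the range of $Q$ have the form

$$v=G\mathsf B\eta,\qquad\eta=K\eta=\mathsf Cv. \tag{12}$$

Every such mode thus moves the mean field.

The quantities in (iii) are defined and continuous on $\mathcal Z$. Indeed, $e^{\psi}=\|\wedge^r(J^0Q)\|/\|\wedge^rQ\|$, and both norms are nonzero. For an operator $T$ of rank $r$, $\|\wedge^rT\|^2$ is a polynomial in the traces of powers of $T^*T$, and these traces are integrals of continuous kernels. If $r=1$, then $|v(x)|^2$ is proportional to the average of $|Q(x,y)|^2$ over $y$, which gives continuity of the moment ratio.

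## 4. Role of large fluctuations

Over an infinite time, a finite system may make excursions far from $\mathcal M$. Their rarity is not enough to discard them, because a single excursion could send a fast direction exactly into a slow one. We now show that the noise prevents this. The strategy of controlling bad stretches by an absolutely continuous perturbation comes from [19, 20]. There the dimension is fixed and the matrices themselves are randomized, whereas here the dimension grows and the noise acts only on the states. Below, $\mathbb E$ is the expectation over the stationary process, and constants $c$ are independent of $N$.

We first check that excursions are rare. For a continuous function $f$ of $x^u,\dots,x^{t+1}$, define

$$e_f(P)=\Big\langle f-\int f\big(x^u,\dots,x^t,F(x^t,h^t)+\xi\big)\,p(\xi)\,d\xi\Big\rangle.$$

This is continuous in $P$. A law belongs to $\mathcal M$ exactly when all $e_f$ vanish and all its marginals lie in $\mathcal A$. By compactness, finitely many of these conditions, each satisfied to finite accuracy, place $P$ in any prescribed neighbourhood of $\mathcal M$.

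Given the past up to time $t$, $e_f(P_x)$ is an average of $N$ independent, bounded, centred variables. Hoeffding's inequality and (A2) then show that $P_x$ lies outside that neighbourhood with negligible probability. If $\mathcal A$ is the global attractor, the conditions on the marginals follow from $e_f=0$, and the same argument proves the first part of (A2).

Next we repair the trajectory, using Lemma 2 with the parameters of $\mathcal Z$. Place checkpoints $L$ steps apart, with an independent uniform offset. At each checkpoint use the true family $x$ if it is good there, and otherwise a shift of a fixed good family. Between consecutive checkpoints keep $x$ if it is good throughout, and otherwise insert a connection from Lemma 2, chosen by a fixed measurable rule. This gives a process $\tilde x$, jointly stationary with $x$, such that

$$P_{\tilde x}\in\mathcal Z\ \text{ always},\qquad\varepsilon\equiv\Pr(\tilde x^0\ne x^0)\ \text{ is negligible}. \tag{13}$$

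By Section 3, its Jacobians $\tilde J^t=J(\tilde x^t)$ have a dichotomy at rate $s$ of dimension $k=Nd_++\nu_s$. Let $\tilde\Lambda$ be the mean growth rate of volumes in its fast space $U^t$, and let $\Lambda_j=\lambda^{(1)}+\dots+\lambda^{(j)}$.

**Lemma 3.** $\Lambda_k\ge\tilde\Lambda-cN^2(\varepsilon+e^{-N})$.

*Proof.* The case $k=0$ is trivial. We start from an elementary inequality. If $g$ is a trigonometric polynomial of degree at most $D\ge1$ in each of $n$ variables, then for every point $y$

$$\int\big|g(y)/g(x)\big|^{1/(4D)}\,dx\le C_0^{\,n}, \tag{14}$$

with $C_0$ universal. For $n=1$, factorization bounds the ratio by a product of at most $2D$ terms $(1+|z_j|)/|e^{2\pi ix}-z_j|$. Hölder's inequality gives (14) with

$$C_0=\sup_{z\in\mathbb C}\int_0^1\Big(\frac{1+|z|}{|e^{2\pi ix}-z|}\Big)^{1/2}dx<\infty.$$

The general case follows by integrating one variable at a time. On the cube, the substitution $x=\cos2\pi u$ gives the same bound for ordinary polynomials and the arcsine measure. We use this measure, or Lebesgue measure on the torus, as reference. The transition density of (2) is then at most $p_*^N$ for some $p_*\ge1$.

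Let $f(x)$ be the largest modulus of a $k\times k$ minor of $J(x^{T-1})\cdots J(x^0)$. By (A1) and the Cauchy–Binet formula, each minor has degree at most $D=cN$ in each coordinate. Put $\alpha=1/(4D)$.

For $\Gamma\subset\{0,\dots,T-1\}$, let $f_\Gamma(x)$ be the maximum of $f$ over all changes of the states at times in $\Gamma$. We set $f_\Gamma/f=0$ if $f_\Gamma=0$. Applying (14) to a maximizing minor shows that the integral of $(f_\Gamma/f)^\alpha$ over those states is at most $C_0^{Nd|\Gamma|}$.

Given the states at all other times, the states in $\Gamma$ have density at most $p_*^{2N|\Gamma|}/Z_\Gamma$. Here $Z_\Gamma$ is the product of the multi-step transition densities across the maximal intervals of $\Gamma$. Hence

$$\mathbb E\big[Z_\Gamma(f_\Gamma/f)^\alpha\big]\le\big(p_*^2C_0^d\big)^{N|\Gamma|}.$$

Also $\mathbb E[1/Z_\Gamma]\le1$, since each reciprocal transition density has conditional expectation at most one given the past. The Cauchy–Schwarz inequality yields $\mathbb E(f_\Gamma/f)^{\alpha/2}\le e^{c_1N|\Gamma|}$ for a constant $c_1$. Summing over all subsets,

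$$\mathbb E\sum_\Gamma e^{-(c_1+1)N|\Gamma|}(f_\Gamma/f)^{\alpha/2}\le(1+e^{-N})^T.$$

Keep only the term in which $\Gamma$ is the random set of times where $\tilde x^t\ne x^t$. For this set, $f_\Gamma(x)\ge f(\tilde x)$ and $\mathbb E|\Gamma|=\varepsilon T$. Jensen's inequality gives

$$\frac\alpha2\,\mathbb E\big[\log f(\tilde x)-\log f(x)\big]\le(c_1+1)N\varepsilon T+Te^{-N}.$$

Divide by $T$ and let $T\to\infty$ at fixed $N$. ∎

For the opposite bounds we use adapted norms. Declare the spaces $U^t$ and $S^t$ of $\tilde J$ orthogonal, and set

$$\|v\|_t^2=\sum_{j\ge0}e^{(2s+\gamma)j}|v^{t-j}|^2\ \text{ on }U^t,\qquad\|v\|_t^2=\sum_{j\ge0}e^{-(2s-\gamma)j}|v^{t+j}|^2\ \text{ on }S^t,$$

where $v^{t\pm j}$ is the orbit of $v$ under $\tilde J$ within the corresponding space. These norms are equivalent to the Euclidean norm, uniformly in $N$. In them, $\tilde J^t$ has $k$ singular values at least $e^{s+\gamma/2}$, and the others are at most $e^{s-\gamma/2}$. If $V$ is the product of the first $k$ at time $0$, then $\tilde\Lambda=\mathbb E\log V$.

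On the event $J^0\ne\tilde J^0$ we still have $\log\|\wedge^jJ^0\|\le cN$ and $\log V\ge-cN$. Submultiplicativity therefore gives, for $j=k$ and $j=k\pm1$ whenever $0\le j\le Nd$,

$$\Lambda_j\le\mathbb E\log\|\wedge^jJ^0\|\le\tilde\Lambda+(j-k)s-|j-k|\frac\gamma2+cN\varepsilon. \tag{15}$$

Together with Lemma 3, this shows that $\Lambda_k-\tilde\Lambda$ is negligible and that

$$\lambda^{(k)}\ge s+\frac\gamma2-o(1),\qquad\lambda^{(k+1)}\le s-\frac\gamma2+o(1).$$

This proves (i) and the count in (ii).

The same estimates locate the CLVs. Let $E^+$ and $E^-$ be the sums of the true Oseledets spaces with exponents above and below $s$. Let $e$ be a unit $k$-vector of $E^+$, and let $\vartheta$ be its angle with the $k$-vector of $U^0$, in the adapted norm. Since $\cos\vartheta$ is the product of the cosines of the principal angles, $\vartheta$ bounds all of them.

The second singular value of $\wedge^k\tilde J^0$ is at most $e^{-\gamma}V$, so

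$$\|(\wedge^k\tilde J^0)e\|^2\le V^2\big[1-(1-e^{-2\gamma})\sin^2\vartheta\big].$$

Invariance of $E^+$ gives $\Lambda_k=\mathbb E\log\|(\wedge^kJ^0)e\|$, and hence

$$\Lambda_k\le\tilde\Lambda-\tfrac12(1-e^{-2\gamma})\,\mathbb E\sin^2\vartheta+cN\varepsilon.$$

By Lemma 3, $\mathbb E\sin^2\vartheta$ is negligible. The transposed matrices, run backward in time, have the same exponents, and their fast spaces are $(E^-)^\perp$ and $(S^0)^\perp$. The same argument thus makes the angle between $E^-$ and $S^0$ negligible in mean square.

Apply this at $s_1$ and $s_2$, with one repaired trajectory. A CLV with exponent between them lies in $E^+_{s_1}\cap E^-_{s_2}$, and

$$v-Qv=(1-\Pi^0_{s_1})v+\Pi^0_{s_2}v.$$

The supremum of $|v-Qv|$ over unit vectors of this space is therefore bounded and negligible in mean square. By (11),

$$\sum_i|v_i|^4\le\frac cN+8|v-Qv|^4.$$

The ergodic theorem gives $Y_2\le c/N$, while $Y_2\ge1/N$ holds for any vector. This proves (ii).

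Finally, the sum of the $r$ LEs is the difference of the two sums $\Lambda_k$ associated with $s_1$ and $s_2$. Up to a negligible error it equals the difference of the two rates $\tilde\Lambda$. This difference is $\mathbb E\psi(P_{\tilde x})$, because $U^0_{s_1}$ is the direct sum of $U^0_{s_2}$ and the range of $Q$, with angles bounded below. For $r=1$, the estimate on $v-Qv$ likewise identifies $NY_2$ with the expected moment ratio at $P_{\tilde x}$, up to a negligible error.

By (13) and the concentration of $P_x$ on $\mathcal M$, $P_{\tilde x}$ converges in law to $P_\omega$ with $\omega$ distributed as $\mathfrak m$. The continuity established in Section 3 now proves (iii), and completes the proof of the theorem.

## 5. Collective modes with no Perron-Frobenius counterpart

We now test the conjecture of [8], starting with a macroscopic state that is as stable as possible.

**Proposition 1.** *For any $a_1,\dots,a_r<\log2$ there is a system (2) on the circle whose PF equation makes every initial distribution exactly uniform in a fixed number of steps, while its last $r$ LEs converge to the $a_j$ and have $Y_2\asymp1/N$. All its other LEs converge to $\log2$.*

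*Proof.* Let $n=2^q$ with $q\ge r$. Take the Fejér noise, with Fourier coefficients $\hat p(k)=\max(1-|k|/n,0)$, and

$$F(x,h)=2x+h\sum_{\tau=0}^r\beta_\tau\cos(2\pi2^{q-\tau}x),\qquad\phi(x)=\frac{\sin2\pi nx}{\pi n}. \tag{16}$$

After one PF step the density is a trigonometric polynomial of degree less than $n$. The mean field then vanishes, and $\hat\rho^{t+1}(k)=\hat p(k)\hat\rho^t(2k)$ halves the degree at each further step. Thus $\mathcal F^{q+1}$ is constant, and (A2) holds with $\mathcal A$ the uniform distribution. There $A^t=2$ and $C^t=2\cos2\pi nx^t$.

In the gap $(\log2,\infty)$ the kernel vanishes, because $\hat p(n)=0$ makes the conditional mean of $C^t$ given the past zero. By (i), no LE exceeds $\log2+o(1)$.

In the gap $(-\infty,\log2)$ we have $d_+=1$, with $G(t,u)=-2^{t-u}$ for $t<u$ and zero otherwise. For $\tau\ge0$ and $k\ge1$, the conditional mean of $\cos2\pi kx^\tau$ given $x^0$ is $\cos(2\pi2^\tau kx^0)\prod_{j=0}^{\tau-1}\hat p(2^jk)$. It is orthogonal to $C^0$ unless $2^\tau k=n$. Therefore

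$$\Delta(z)=1+\sum_{\tau=0}^r2^{-\tau-1}\beta_\tau z^\tau\prod_{j=1}^\tau(1-2^{-j}). \tag{17}$$

The $\beta_\tau$ can be chosen to make this any real polynomial of degree $r$. Take $\Delta(z)=\prod_j(z-e^{a_j})$. Then $\nu_s=-\#\{j:a_j<s\}$, and the theorem gives the claim. ∎

The linearized PF equation of this model has no finite exponent at all. The collective exponents, on the other hand, can be positive, zero or negative, and the noise can be made arbitrarily narrow by increasing $q$. The conjecture is therefore false.

Equation (12) shows why. In the infinite-size limit the mode is

$$v^t=-\sum_{u\ge t}2^{t-u-1}B^u\eta^u.$$

It displaces the units coherently and moves the mean field, but the displacement of each unit is correlated with the noise it has yet to receive. The PF equation presupposes that the state is independent of that noise, and so does not govern the displaced population.

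The phenomenon is confined neither to stationary states nor to the end of the spectrum.

**Proposition 2.** *There is a system (2) with $d=2$ and chaotic PF dynamics in which the $N$th of the $2N$ Lyapunov modes is collective, with an LE strictly larger than every PF exponent for all large $N$.*

*Proof.* On the two-torus, with independent noises of density $1+\cos2\pi\xi$, let

$$x'=30x+50h(3+g)\cos2\pi x+\xi,\qquad y'=g+\xi', \tag{18}$$

with mean fields $h=\langle\sin60\pi x\rangle/(30\pi)$ and $g=2\langle\sin2\pi y\rangle$. As before, $h=0$ after one PF step. After two steps the density is $1+\cos2\pi(y-g)$ for some $g\in[-1,1]$, and the PF dynamics reduces exactly to $g'=\sin2\pi g$. Every PF exponent is thus at most $\log2\pi$.

This interval map is topologically mixing. In the metric $|dg|/\sqrt{|g|(1-g^2)}$, which has finite total length, it stretches by the factor

$$2\pi\sqrt{|g|(1-g^2)/|\sin2\pi g|}\ge\sqrt{3\pi/2}>1.$$

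Every interval therefore has an iterate containing a critical point. Two steps later it contains the repelling fixed point $0$, and it then grows to cover $[-1,1]$. So (A2) holds for the global attractor.

On this attractor $A^t=\operatorname{diag}(30,0)$, which gives the gap $(-\infty,\log30)$ with $d_+=1$. The kernel is diagonal, and its only nonzero entries are

$$K_h(t,t+1)=-\frac{3+g^{t+1}}{36},\qquad K_g(t,t-1)=2\pi\cos2\pi g^{t-1}.$$

For $s>\log2\pi$, the series $\sum_{j\ge0}K_g^j$ is an $s$-local inverse of $1-K_g$. It is causal and contributes zero to (6).

The entries of $K_h$ have modulus between $1/18$ and $1/9$. For $s<\log9$ the inverse of $1-K_h$ is $\sum_{j\ge0}K_h^j$, and for $s>\log18$ it is $-\sum_{j\ge1}K_h^{-j}$. The contribution to (6) is $R_s(0,-1)K_h(-1,0)$, which equals $0$ in the first case and $-1$ in the second.

Hence all rates in $(\log2\pi,\log9)$ are regular with $\nu_s=0$, and all rates in $(\log18,\log30)$ are regular with $\nu_s=-1$. By the theorem, the $N$th mode has $Y_2\asymp1/N$ and

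$$\log9-o(1)\le\lambda^{(N)}\le\log18+o(1).$$

Since $9>2\pi$, the claim follows. ∎

## 6. Discussions and concluding remarks

We have shown that, under (A1)–(A3), every Lyapunov mode lying between two regular rates of a gap is collective in the sense of [7, 8]. Its CLV has an inverse participation ratio of order $1/N$. The number of these modes and their limiting growth rates are given by the infinite-size tangent equation (3), or equivalently by the kernel (5). This description agrees with the PF response above the highest band. Below it, collective modes may be absent from the PF spectrum, and may even be more unstable than the collective chaos itself.

These results also give a precise form of extensivity in the presence of collective behavior. Between regular rates in two different gaps, the number of LEs is exactly a multiple of $N$ plus a fixed integer, the difference of two indices (6). Takeuchi and Chaté suggested that the number of collective modes may grow as $\log N$ [8]. For the systems treated here, such additional modes cannot lie between two fixed regular rates of a gap.

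Several cases remain outside our proof. The gaps in (A3) are uniform, so the theorem says nothing about modes inside the range of single-unit growth rates, including the subextensive bands of [9]. Collective cycles of period two or more are not chain mixing. Lemma 3 requires noise and polynomial nonlinearities, and thus does not cover the deterministic oscillators of [6, 8]. The two collective modes found there at the negative end of the spectrum are natural candidates for the anticipating modes described here, but establishing this remains an open problem.
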